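\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\cone}{\operatorname{cone}}

\title[Resolution of Tropical Fans]{Resolution of Singularities and the Steenrod Problem for Tropical Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

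\begin{abstract}
We prove that an effective two-dimensional tropical fan is the push-forward of the Bergman fan of a matroid if and only if it satisfies the Hodge index theorem. This determines which two-dimensional fans can be resolved by a tropical manifold. In particular, the tropicalization of every irreducible surface is the image, with the correct multiplicities, of a single tropical plane. We deduce that the tropical Steenrod problem has a negative answer in every dimension at least two, and that every finitely generated abelian group occurs as the group of obstructions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with the question of which \emph{tropical cycles} are push-forwards of \emph{tropical manifolds}. We answer it for all two-dimensional fans, in terms of the intersection form on piecewise linear functions. As an application, we settle the tropical form of \emph{Steenrod's realization problem} in the negative.

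Steenrod asked whether every homology class of a polyhedron is the image of the fundamental class of a manifold. Thom \cite{Thom} showed that this fails, but that it holds for an odd multiple of the class. For algebraic cycles in characteristic zero no multiple is needed, by Hironaka's resolution of singularities \cite{Hironaka}. A version in motivic cohomology was studied by Annala and Shin \cite{AS}. In tropical geometry the smooth spaces are those modeled on Bergman fans of matroids \cite{MZ,Shaw}, and both questions make sense. Given an effective tropical cycle $\Sigma$, is there a proper morphism from a tropical manifold to the support of $\Sigma$ which pushes the fundamental cycle forward to $\Sigma$? If not, is $\Sigma$, or a nonzero multiple of it, an integer combination of such push-forwards? We call the first question the resolution problem and the second the tropical Steenrod problem. Both are easy for one-dimensional fans. We know of no earlier treatment of either in higher dimension, and the formulation used here is our own.

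Linear images of Bergman fans have been studied in connection with implicitization. Dickenstein, Feichtner and Sturmfels \cite{DFS} showed that a variety parametrized by monomials in linear forms tropicalizes to such an image, and Sturmfels and Tevelev \cite{ST} proved a general formula for the multiplicities. These results start from a parametrization, so the varieties are unirational and the matroids are realizable. In another direction, Babaee and Huh \cite{BH} used the Hodge index theorem to obstruct the approximation of a two-dimensional tropical fan by algebraic surfaces, and constructed a fan in $\RR^4$ that violates it. The same condition on the signature is part of Cartwright's definition of a tropical complex \cite{Cartwright}. Bergman fans satisfy it, as a special case of the Hodge theory of Adiprasito, Huh and Katz \cite{AHK}.

Our main result is that there is no other obstruction. We prove that an effective two-dimensional fan $\Sigma$ whose intersection form has exactly one positive eigenvalue can be written as
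\[
\Sigma=f_*[B(M)],\qquad f(B(M))=|\Sigma|,
\]
where $B(M)$ is the Bergman fan of a matroid of rank three and $f$ is an integral linear map. It is not necessary to pass to a multiple of $\Sigma$. It follows that a two-dimensional fan has a resolution exactly when it is a sum of fans of this kind. The theorem applies to the tropicalization of any irreducible surface in a torus, including surfaces of general type. In this sense all such tropical surfaces are rational.

The theorem also reduces the Steenrod problem for two-dimensional fans to a question about symmetric matrices. We use this to show that for every $d\geq 2$ and every finitely generated abelian group $G$ there is a $d$-dimensional tropical fan on which the group of $d$-cycles, modulo those coming from tropical manifolds, is isomorphic to $G$. Thus Thom's theorem fails tropically even with rational coefficients.

A simple matroid of rank three is a finite configuration of points and lines in which any two points lie on exactly one line. We begin with a graph that records the cones of $\Sigma$ and enlarge it to such a configuration, using only lines whose cones are contracted by $f$. The Hodge index condition enters through an expression of the intersection form as a multiple of one square minus a sum of squares of positive integer vectors. These vectors prescribe the first lines to be added. The last lines come from a theorem on clique decompositions due to Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT} and Montgomery \cite{Montgomery}.

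Our positive results concern fans, that is, germs of tropical surfaces. We do not prove that the local resolutions of a polyhedral surface can be glued, and we have no criterion for the existence of a resolution of a general fan of dimension three or more.

The sections are arranged in the following way. In \S\,\ref{sec.cycles} we state the two problems precisely and reduce them to linear maps of Bergman fans. In \S\,\ref{sec.form} we recall the intersection form and the Hodge index obstruction. In \S\,\ref{sec.completion} we prove a completion theorem for labelled configurations (see Proposition~\ref{prop.completion}). The resolution is constructed in \S\,\ref{sec.resolution} (see Theorem~\ref{thm.main} and Corollary~\ref{cor.resolution}). We finish in \S\,\ref{sec.steenrod} with the computation of obstruction groups in Theorem~\ref{thm.groups}.

\section{Tropical Cycles and Tropical Manifolds}\label{sec.cycles}

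\subsection{Notation and Conventions}

\subsubsection{}
The letter $N$ denotes a lattice. All fans in $N_\RR$ are finite and rational, and all linear maps of fans are induced by homomorphisms of lattices. A \emph{$d$-cycle} $\Sigma$ is a purely $d$-dimensional fan with integer weights on its maximal cones that satisfy the balancing condition, considered up to subdivision \cite{AR}. Its support $|\Sigma|$ is the union of the cones of nonzero weight. We call $\Sigma$ \emph{effective} if it is nonzero and has no negative weight.

If $X$ is the support of a $d$-dimensional fan, $Z_d(X)$ is the group of $d$-cycles supported in $X$. This is also the tropical Borel--Moore homology group of $X$ in bidegree $(d,d)$, so in this dimension there is no difference between cycles and homology classes.

\subsubsection{}
Let $M$ be a loopless matroid of rank $d+1$ on a set $E$. For $F\subset E$ put $e_F=\sum_{i\in F}e_i\in\ZZ^E/\ZZ e_E$. The \emph{Bergman fan} $B(M)$ has one cone $\cone(e_{F_1},\ldots,e_{F_k})$ for each chain of nonempty proper flats \cite{AK}. With all weights equal to one it is a $d$-cycle $[B(M)]$. The star of a cone, taken modulo the span of that cone, is the product of the Bergman fans of the successive minors of the chain. Identifying parallel elements does not change $B(M)$ up to isomorphism.

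\subsection{Tropical Manifolds}

Let $\TT=\RR\cup\{\infty\}$. A \emph{tropical manifold} of dimension $d$ is a Hausdorff space $Y$ with charts onto open subsets of $d$-dimensional spaces $B(M)\times\TT^r$ and with integral affine transition maps \cite{MZ,Shaw}. It need not be connected. Every point $y$ has a \emph{centered} chart, in which $y=(0,\infty,\ldots,\infty)$. We call $y$ \emph{finite} if $r=0$ in this chart, and we then denote the fan $B(M)$ by $B_y$.

A morphism $f:Y\to N_\RR$ is a map which, in a sufficiently small centered chart at each point, is integral affine on $B(M)$ and independent of the factor $\TT^r$. We write $f_y$ for its linear part at $y$. If $f$ is proper, the push-forward $f_*[Y]$ is a balanced polyhedral complex \cite{AR,GS}. Its weight at a general point $x$ of a $d$-dimensional cell is the sum, over all $y\in f^{-1}(x)$, of the index of the image of the tangent lattice at $y$ in the tangent lattice at $x$.

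If $f(Y)$ lies in the support $X$ of a $d$-dimensional fan, balancing forces these weights to be constant on each maximal cone of $X$. Hence $f_*[Y]\in Z_d(X)$.

\subsection{Representable Cycles}

\begin{definition}
A \emph{resolution} of an effective $d$-cycle $\Sigma$ is a proper morphism $f:Y\to|\Sigma|$ from a $d$-dimensional tropical manifold such that $f_*[Y]=\Sigma$.

For the support $X$ of a $d$-dimensional fan, the group $\Rep_d(X)\subset Z_d(X)$ of \emph{representable} cycles is generated by the cycles $f_*[Y]$, for all proper morphisms $f:Y\to X$ from $d$-dimensional tropical manifolds.
\end{definition}

The Steenrod problem asks whether $Z_d(X)/\Rep_d(X)$ is zero, or at least finite, when $X$ is the support of an effective cycle.

\begin{remark}
An effective $1$-cycle with primitive ray generators $v_\rho$ and weights $w_\rho$ is resolved by the tropical line with $\sum w_\rho$ rays, of which $w_\rho$ are sent to $v_\rho$. Every $1$-cycle on its support is a difference of effective ones. So both problems have a positive answer for $d=1$.
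\end{remark}

\begin{lemma}\label{lem.local}
Let $X$ be the support of a $d$-dimensional fan and let $f:Y\to X$ be a proper morphism from a $d$-dimensional tropical manifold. There are finite points $y_1,\ldots,y_s\in f^{-1}(0)$ such that $f_{y_i}(B_{y_i})\subset X$, each $(f_{y_i})_*[B_{y_i}]$ is effective, and
\[
f_*[Y]=\sum_{i=1}^s (f_{y_i})_*[B_{y_i}].
\]
\end{lemma}
\begin{proof}
Cover the compact set $f^{-1}(0)$ by finitely many charts, centered at distinct points of $f^{-1}(0)$, in which $f$ is linear. Let $y_1,\ldots,y_s$ be those centers that are finite and for which $f_{y_i}$ is injective on some $d$-dimensional cone. The other charts have images of dimension less than $d$. Since $X$ is invariant under scaling, $f_{y_i}(B_{y_i})\subset X$.

Let $x$ be a general point in a $d$-dimensional cone of $X$ and let $\epsilon>0$ be small. By properness $f^{-1}(\epsilon x)$ lies in the union of the charts, hence in the union of those centered at the $y_i$. Its intersection with the chart at $y_i$ is the finite set $\epsilon f_{y_i}^{-1}(x)$, which tends to $y_i$ as $\epsilon\to0$. These sets are therefore disjoint, and the two sides of the formula have the same weight at $\epsilon x$.
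\end{proof}

\section{The Intersection Form of a Two-Dimensional Fan}\label{sec.form}

The material in this section is known; see \cite{BH,AHK}. We include the short proofs in the form that we need.

\subsection{Piecewise Linear Functions}

Piecewise polynomial functions on a fan are the equivariant operational Chow classes of its toric variety \cite{Payne}, and they act on tropical cycles. We only use degree one. A continuous function $\varphi$ on $N_\RR$ that is linear on the cones of some complete fan acts by the corner locus construction of \cite{AR}, extended to real coefficients. For a $2$-cycle $\Sigma$ this gives the symmetric \emph{intersection form} $\deg(\varphi\cdot\psi\cdot\Sigma)$. It depends only on the restrictions of $\varphi$ and $\psi$ to $|\Sigma|$, and for a linear map $f$ it satisfies the projection formula
\begin{equation}\label{eq.projection}
\deg(\varphi\cdot\psi\cdot f_*\Sigma)=\deg(f^*\varphi\cdot f^*\psi\cdot\Sigma).
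\end{equation}

Choose a unimodular fan structure on $|\Sigma|$, with set of rays $R$ and primitive generators $v_\rho$. For $\rho\neq\sigma$ let $w_{\rho\sigma}$ be the weight of $\cone(v_\rho,v_\sigma)$, or zero if this is not a cone of the fan. The balancing condition says that there are integers $d_\rho$ with
\begin{equation}\label{eq.balance}
\sum_{\sigma\neq\rho} w_{\rho\sigma}v_\sigma=d_\rho v_\rho .
\end{equation}
The functions on $|\Sigma|$ that are linear on each cone are identified with $\RR^R$ by their values at the $v_\rho$. The intersection form on this space has the \emph{intersection matrix} $Q$, where
\[
Q_{\rho\sigma}=w_{\rho\sigma}\quad(\rho\neq\sigma),\qquad Q_{\rho\rho}=-d_\rho .
\]
The matrix $-Q$ is the tropical Laplacian of \cite{BH}.

\begin{lemma}\label{lem.positive}
If $\Sigma$ is effective, there is $H\in\QQ^R$ such that all entries of $H$ and of $QH$ are positive. In particular $H^tQH>0$.
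\end{lemma}
\begin{proof}
Fix a Euclidean norm on $N_\RR$. Taking the inner product of (\ref{eq.balance}) with $v_\rho/\|v_\rho\|$ gives $d_\rho\|v_\rho\|<\sum_\sigma w_{\rho\sigma}\|v_\sigma\|$. Let $H$ be a rational vector close to $(\|v_\rho\|)_{\rho}$.
\end{proof}

\subsection{Cycles of Hodge Type}

\begin{definition}
An effective $2$-cycle is of \emph{Hodge type} if its intersection form is not positive definite on any two-dimensional space of piecewise linear functions.
\end{definition}

\begin{lemma}\label{lem.matrix}
An effective $2$-cycle with a unimodular fan structure is of Hodge type if and only if $Q$ has exactly one positive eigenvalue, counted with multiplicity.
\end{lemma}
\begin{proof}
Subdivide $\cone(v_\rho,v_\sigma)$ along the ray $\tau$ through $v_\rho+v_\sigma$. The quadratic form $x^tQx$ is replaced by
\[
x^tQx-w_{\rho\sigma}(x_\tau-x_\rho-x_\sigma)^2,
\]
so the number of positive eigenvalues does not change. Any two piecewise linear functions become linear on all cones after finitely many such subdivisions. There is at least one positive eigenvalue by Lemma~\ref{lem.positive}.
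\end{proof}

\begin{proposition}\label{prop.necessary}
Let $B$ be the Bergman fan of a matroid of rank three, or the product of the Bergman fans of two matroids of rank two. For any linear map $f$, the cycle $f_*[B]$ is zero or of Hodge type.
\end{proposition}
\begin{proof}
By (\ref{eq.projection}) it is enough to show that $[B]$ is of Hodge type. We may assume that the matroids are simple. For a product the quadratic form is $2(\sum x_i)(\sum x'_j)$, where the sums run over the rays of the two factors. It has one positive eigenvalue.

In rank three, call the flats of rank two lines, and let $r_i$ be the number of lines through $i\in E$. The relations (\ref{eq.balance}) are $\sum_{i\in F}e_i=e_F$ and $\sum_{F\ni i}e_F=(r_i-1)e_i$. Since any two elements lie on exactly one line, the quadratic form is
\[
2\sum_{F}\sum_{i\in F}x_ix_F-\sum_Fx_F^2-\sum_i(r_i-1)x_i^2
=\Big(\sum_i x_i\Big)^2-\sum_F\Big(x_F-\sum_{i\in F}x_i\Big)^2 .
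\]
This also has one positive eigenvalue.
\end{proof}

\section{Completion of Labelled Configurations}\label{sec.completion}

This section is purely combinatorial. We write $\delta_i$ for the standard basis vectors of a lattice $\ZZ^I$.

\subsection{Sums of Squares}

For an element $b$ of a lattice $\Lambda$ we write $b^2=b\otimes b$. We identify symmetric tensors in $\ZZ^I\otimes\ZZ^I$ with symmetric integer matrices, so that $b^2=bb^t$. Such a matrix lies in $\Lambda\otimes\Lambda$ whenever its columns lie in a saturated sublattice $\Lambda\subset\ZZ^I$.

In the next lemma $\Lambda$ has a basis $\ell,z_1,\ldots,z_r$, and we write the elements of $\Lambda$ as $m\ell+y$ with $y$ in the span of the $z_i$. We let $|y|$ be the sum of the absolute values of the coordinates of $y$.

\begin{lemma}\label{lem.squares}
Let $G_T\in\Lambda\otimes\Lambda$, for $T=1,2,\ldots$, be symmetric tensors whose reductions modulo $\ell$ are $g_T=T^2g+O(T)$, with $g$ positive definite. For $T$ large there is a finite family $b_j=m_j\ell+y_j$ in $\Lambda$ such that
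\begin{equation}\label{eq.squares}
\sum_j b_j^2-G_T\in\ZZ\,\ell^2,
\end{equation}
and which has the following properties.
\begin{enumerate}
\item The family consists of \emph{basic} and \emph{extra} members. The basic members are indexed by the triples $(i,\pm,t)$ with $1\leq i\leq r$ and $t\in\ZZ/K$, and $y_{(i,\pm,t)}=\pm z_i$. Here $K\geq cT^2$ for a constant $c>0$.
\item The sum of the $|y_j|$ over the extra members is $O(T)$.
\item Once $T$ and the $y_j$ are fixed, all $m_j$ can be chosen larger than any given bound. Moreover, $(\ref{eq.squares})$ is preserved if the same integer is added to $m_j$ for all basic $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $r=0$ take the empty family. Otherwise write $g=\epsilon\sum z_i^2+\sum_{k=1}^r x_k^2$ with $\epsilon>0$ and real vectors $x_k$. Let $y_k$ be an integer vector nearest to $Tx_k$. Then
\[
g_T-\sum_k y_k^2=\epsilon T^2\sum_i z_i^2+O(T),
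\]
and the left side has integer entries. By subtracting $O(T)$ tensors of the form $(z_i\pm z_{i'})^2$ we remove its off-diagonal entries. What remains is $\sum c_iz_i^2$ with integers $c_i=\epsilon T^2+O(T)$. Put $K=\lfloor\min_i c_i/2\rfloor$. As the extra $y_j$ take the $y_k$, the vectors $z_i\pm z_{i'}$ just used, and $c_i-2K$ copies of each $z_i$. Then $\sum_j y_j^2=g_T$, and (1) and (2) hold.

Write $G_T=g_T+\ell\otimes y+y\otimes\ell+a\ell^2$. Condition (\ref{eq.squares}) is equivalent to $\sum m_jy_j=y$. The extra $m_j$ can be chosen at will, and the equation can then be solved for the basic $m_j$. The basic $y_j$ add up to zero, which gives (3).
\end{proof}

\subsection{Configurations}

Fix a finite set $R$ with at least three elements and a primitive vector $n\in\ZZ^R$ with positive entries.

\begin{definition}
A \emph{configuration} is a finite bipartite multigraph, whose two kinds of vertices are called \emph{points} and \emph{lines}, together with a \emph{label} $\mu(p)=m\delta_\rho\in\ZZ^R$ for each point $p$. Here $m$ is a positive integer, the \emph{mass} of $p$, and $\rho\in R$ is the \emph{class} of $p$. The label of a line $F$ is $\mu(F)=\sum_{p\in F}\mu(p)$. Sums over $p\in F$ or over $F\ni p$ always run over the edges at the given vertex, so they take multiplicities into account.

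A configuration is a \emph{partial linear space} if it has no cycles of length two or four and every line has at least two points. It is a \emph{linear space} if in addition any two points lie on a line. A line $F$ is \emph{neutral} if $\mu(F)\in\ZZ n$, or if all its points have the same class.
\end{definition}

We will use the following result. It combines the main theorem of \cite{BKLOT} with the fractional decomposition theorem of \cite{Montgomery}.

\begin{theorem}[Barber--K\"uhn--Lo--Osthus--Taylor, Montgomery]\label{thm.cliques}
For each $s\geq3$ there are $\epsilon>0$ and $t_0$ with the following property. Let $G$ be an $s$-partite graph all of whose parts have size $t\geq t_0$. Suppose that each vertex has equally many neighbors in each of the other $s-1$ parts, and that this number is at least $(1-\epsilon)t$. Then the edges of $G$ can be partitioned into complete graphs on $s$ vertices.
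\end{theorem}

\subsection{The Completion Theorem}

\begin{proposition}\label{prop.completion}
Let $P$ be a partial linear space such that
\begin{equation}\label{eq.star}
\sum_{F\ni p}\mu(F)\in\ZZ n+\ZZ\mu(p)\qquad\text{for every point }p .
\end{equation}
Then $P$ is contained in a linear space with more than one line, in which the lines of $P$ have no new points, all other lines are neutral, and the sum of the labels of all points lies in $\ZZ n$.
\end{proposition}
\begin{proof}
Form a set $C$ of \emph{colors}, each with a label, by taking one color for every label that occurs in $P$ and one further color in every class. Choose the masses of the further colors so that the sum of the labels of all colors lies in $\ZZ n$. Every point in this proof has a color and carries the label of that color. Let $\mu:\ZZ^C\to\ZZ^R$ send $\delta_c$ to the label of $c$, and put
\[
\Lambda=\mu^{-1}(\ZZ n)\subset \ZZ^C.
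\]
This sublattice is saturated because $n$ is primitive, and it contains $\one=(1,\ldots,1)$.

For a line $F$ let $\chi(F)\in\ZZ^C$ count its points by color. For a point $p$ of color $c$ put $\nu(p)=\sum_{F\ni p}\chi(F)$, and call $p$ \emph{regular} if $\nu(p)\in\ZZ\one+\ZZ\delta_c$. In a partial linear space this means that $p$ is collinear with equally many points of each of the other colors. We will first make all points regular, allowing short cycles, then remove the short cycles, and finally apply Theorem~\ref{thm.cliques}.

By a \emph{reservoir} we mean a set of points $\{p_c\}_{c\in C}$, one of each color. Every vector $\chi\in\ZZ^C_{\geq0}$ defines a line on the reservoir, joined to $p_c$ by $\chi_c$ edges.

\begin{claim}
Suppose that a configuration contains a reservoir, that all its other points are regular, and that $\chi(F)\in\Lambda$ for every line $F$ meeting the reservoir. Then all points can be made regular by adding neutral lines on the reservoir. The added lines consist of lines for which $\chi$ lies in $\Lambda$ and has positive entries, and of a positive number of two-point lines for each pair of distinct colors in the same class.
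\end{claim}

To prove the claim, consider the matrix $S=\sum_F\chi(F)^2$. Its column indexed by $c$ is the sum of the $\nu(p)$ over all points of color $c$, so it lies in $\Lambda+\ZZ\delta_c$. Hence $S-D\in\Lambda\otimes\Lambda$ for some diagonal integer matrix $D$. For each unordered pair of distinct colors $c,c'$ in the same class, with masses $m,m'$, put $\theta_{cc'}=m'\delta_c-m\delta_{c'}$. These vectors span $\ker\mu$ over $\QQ$, so they span $(\Lambda/\ZZ\one)\otimes\QQ$. Lemma~\ref{lem.squares} therefore applies to $\ell=\one$ and
\[
G_T=T^2\sum\theta_{cc'}^2-(S-D).
\]
It gives $T$, an integer $\lambda$, and vectors $b_j\in\Lambda$ with positive entries such that
\[
S+\sum_j b_j^2=D+T^2\sum\theta_{cc'}^2+\lambda\one^2 .
\]
Add the lines defined by the $b_j$, and $T^2mm'$ copies of the line $\{p_c,p_{c'}\}$ for each pair $c,c'$ as above. The latter cancel the off-diagonal entries of $T^2\theta_{cc'}^2$. Thus all off-diagonal entries of the new matrix $S$ are equal to $\lambda$. The points outside the reservoir are still regular, so the description of the columns of $S$ shows that each $p_c$ is regular. This proves the claim.

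Now adjoin a reservoir to $P$. For a point $p$ of $P$ of color $c$, condition (\ref{eq.star}) says that $\nu(p)=\xi+k\delta_c$ with $\xi\in\Lambda$ and $k\in\ZZ$. Choose an integer $a$ such that $a\one-\xi$ has positive entries. Add a line with $\chi=a\one-\xi$ that has one edge to $p$ and all other edges to the reservoir. This makes $p$ regular. After doing this for every point of $P$, apply the claim. We obtain a configuration $I\supset P$ in which all points are regular and all new lines are neutral.

Next we construct an auxiliary configuration $\Phi$. Start from a reservoir alone, put on it a line with vector $\chi(F)$ for every new line $F$ of $I$ with $\chi(F)\in\Lambda$, and apply the claim. In the result all points are regular, all lines are neutral, and the vector $\chi(F)$ of every new line of $I$ occurs. These three properties pass to finite covering graphs. Since free groups are residually finite, there is a finite covering graph $\Phi$ with no cycles of length two or four.

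We use $\Phi$ to remove the short cycles of $I$ by switching edges. For each edge $(p,F)$ of $I$ with $F$ a new line, take a separate copy of $\Phi$. In it choose an edge $(p',F')$ such that $p'$ has the color of $p$ and $\chi(F')=\chi(F)$. Replace these two edges by $(p,F')$ and $(p',F)$. This changes none of the vectors $\chi$ and $\nu$, so all points of the resulting configuration $I'$ are regular.

A cycle in $I'$ that avoids all copies of $\Phi$ lies in $P$. A cycle that meets a copy of $\Phi$ either lies in that copy or contains a path in it from $F'$ to $p'$. Such a path does not use the deleted edge, so it has length at least five. Hence $I'$ is a partial linear space.

Finally, add isolated points to $I'$ until every color has $t$ points. Let $G$ be the graph that joins two points when they have different colors and are not collinear in $I'$. By regularity, each point has equally many neighbors of each of the other colors. This number differs from $t$ by an amount bounded independently of $t$. For large $t$, Theorem~\ref{thm.cliques} partitions $G$ into complete graphs with one point of each color. Add these as lines; they are neutral because $\one\in\Lambda$. Any two points that are still not collinear have the same color, and we join them by a two-point line. The result is a linear space, which has more than one line for large $t$. The sum of its labels is $t\mu(\one)\in\ZZ n$.
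\end{proof}

\section{Resolution of Two-Dimensional Fans}\label{sec.resolution}

\subsection{The Graph of a Fan}\label{sec.graph}

Let $\Sigma$ be a $2$-cycle of Hodge type. Choose a unimodular fan structure on $|\Sigma|$ and subdivide each two-dimensional cone once, along the sum of its generators. The symbols $R$, $v_\rho$, $w_{\rho\sigma}$ and $Q$ will refer to the subdivided fan. Put
\[
\Lambda=\ZZ^R\cap Q\RR^R .
\]
This lattice is saturated, and $Q\in\Lambda\otimes\Lambda$ is a nondegenerate form on the dual lattice $\Lambda^\vee$. By (\ref{eq.balance}),
\begin{equation}\label{eq.null}
\sum_\rho b_\rho v_\rho=0\qquad\text{for all }b\in\Lambda .
\end{equation}

Define a simple graph $\Gamma$ whose vertices have classes in $R$. For each ray of the original fan, $\Gamma$ has one vertex of that class. For each new ray, subdividing a cone of weight $w$, it has $w$ vertices of that class, and each of them is joined to the vertices of the two rays of that cone. Then $\Gamma$ has exactly $w_{\rho\sigma}$ edges between the classes $\rho$ and $\sigma$.

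For a vertex $p$ of class $\rho$, let $a_p$ be the column $Q\delta_\rho$ divided by the number of vertices of class $\rho$. If $\rho$ is the new ray between $\sigma$ and $\sigma'$, then $a_p=\delta_\sigma+\delta_{\sigma'}-\delta_\rho$. So in all cases $a_p\in\Lambda$, and modulo $\ZZ\delta_\rho$ the vector $a_p$ counts the neighbors of $p$ by class.

\subsection{A Partial Linear Space}

We regard $\Gamma$ as a configuration whose points have mass one and whose lines are its edges.

\begin{proposition}\label{prop.partial}
There are a primitive vector $n\in\Lambda$ with positive entries and a partial linear space $P\supset\Gamma$ satisfying $(\ref{eq.star})$, such that the lines of $\Gamma$ have no new points and $\mu(F)\in\Lambda$ for every other line $F$ of $P$.
\end{proposition}
\begin{proof}
We first choose $n$. Let $H$ be as in Lemma~\ref{lem.positive} and let $n_0\in\Lambda$ be the primitive vector on the ray through $QH$. We view the elements of $\Lambda$ as linear forms on $\Lambda^\vee$. Since $Q$ has only one positive eigenvalue and $H^tQH>0$, the form $Q$ is negative definite on $\ker n_0$. This is where we use that $\Sigma$ is of Hodge type.

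Take a basis $x_1,\ldots,x_{r+1}$ of $\Lambda^\vee$ such that $x_1,\ldots,x_r$ span $\ker n_0$ and $n_0(x_{r+1})=1$. For a positive integer $T$, the vectors
\[
x_1,\quad Tx_1+x_2,\quad\ldots,\quad Tx_r+x_{r+1}
\]
form another basis. Let $\pm n,z_1,\ldots,z_r$ be the dual basis of $\Lambda$, with the sign chosen so that $n(x_{r+1})=T^r$. Then $n(x_i)=\pm T^{i-1}$, so $n/T^r\to n_0$ as $T\to\infty$. In particular, $n$ has positive entries for large $T$. In the coordinates $z_i$, the reduction of $-Q$ modulo $n$ has entries
\[
-Q(Tx_i+x_{i+1},\,Tx_k+x_{k+1})=-T^2Q(x_i,x_k)+O(T),
\]
and the reductions of the vectors $a_p$ have entries $O(T)$.

Apply Lemma~\ref{lem.squares} to the matrices of $-Q$ in these bases, with $\ell=n$. We obtain vectors $b_j=m_jn+y_j\in\Lambda$ with positive entries $b_{j\rho}$ such that $\sum b_j^2+Q\in\ZZ n^2$. The column of this relation indexed by $\rho$ gives
\begin{equation}\label{eq.column}
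\sum_j b_{j\rho}\,y_j\equiv-Q\delta_\rho\pmod{\ZZ n}.
\end{equation}
We add to $\Gamma$ one line $F_j$ for each index $j$, and call it basic or extra as in the lemma. We will place points on these lines in such a way that $\mu(F_j)=b_j$.

On each extra line $F_j$ put one new point of each class $\rho$, with mass $b_{j\rho}$. Call these points and the vertices of $\Gamma$ \emph{hubs}. Assign to a hub on $F_j$ the vector $y_j$, and to a vertex $p$ of $\Gamma$ the vector $a_p$. If the vector of a hub is congruent to $\sum k_iz_i$ modulo $n$, put that hub on $|k_i|$ basic lines $F_{(i,\pm,t)}$ for each $i$, with the sign opposite to that of $k_i$. Altogether this requires $O(T)$ basic lines, whereas for each $i$ and each sign there are $K\geq cT^2$ of them. We fix $T$ so large that $K\geq2|R|$ and that this can be done with at most one hub on each basic line.

For a class $\rho$, let $\beta_{j\rho}$ be $b_{j\rho}$ minus the total mass of the hubs of class $\rho$ on $F_j$. It is zero for extra $j$. The sum of the $y_j$ over the lines $F_j$ through a hub is zero if the hub lies on an extra line, and is congruent to $-a_p$ modulo $n$ if the hub is a vertex $p$ of $\Gamma$. The vectors $a_p$ of class $\rho$ add up to $Q\delta_\rho$. Hence (\ref{eq.column}) gives $\sum_j\beta_{j\rho}y_j=0$, that is,
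\begin{equation}\label{eq.cycle}
\sum_{t}\beta_{(i,+,t)\rho}=\sum_t\beta_{(i,-,t)\rho}\qquad\text{for all }i\text{ and }\rho.
\end{equation}

Number the classes $0,\ldots,|R|-1$. For the class $\rho$ with number $k$, and for all $i$ and $t$, add two points of class $\rho$, called \emph{links}. One lies on $F_{(i,+,t)}$ and $F_{(i,-,t+2k)}$, and the other on $F_{(i,+,t)}$ and $F_{(i,-,t+2k+1)}$. For fixed $i$ and $\rho$, the links join the $2K$ lines $F_{(i,\pm,t)}$ in a single cycle along which the signs alternate. By (\ref{eq.cycle}) we can give them integer masses such that the two links of class $\rho$ on each basic line $F_j$ have total mass $\beta_{j\rho}$.

These masses may not be positive. To correct this, add $2a$ to $m_j$ for all basic $j$, and add $an_\rho$ to the mass of every link of class $\rho$. For large $a$ all masses are positive, and $\mu(F_j)=b_j$ for all $j$.

Let $P$ be the resulting configuration. Two hubs have at most one line in common, because they share no basic line and $\Gamma$ is simple. A hub and a link have at most one line in common, because for each $i$ a hub lies on basic lines of only one sign. Distinct links lie on distinct pairs of lines, because $K\geq2|R|$. Thus $P$ is a partial linear space.

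It remains to check (\ref{eq.star}). At a link, or at a hub on an extra line, the $y_j$ add up to zero, so the sum in (\ref{eq.star}) lies in $\ZZ n$. At a vertex $p$ of $\Gamma$, the lines of $\Gamma$ contribute $a_p$ modulo $\ZZ\mu(p)$ and the basic lines contribute $-a_p$ modulo $\ZZ n$.
\end{proof}

\subsection{The Resolution Theorem}

\begin{theorem}\label{thm.main}
For an effective $2$-cycle $\Sigma$ in $N_\RR$ the following are equivalent:
\begin{enumerate}
\item $\Sigma$ is of Hodge type.
\item There are a simple matroid $M$ of rank three and a linear map $f$ such that $f(B(M))=|\Sigma|$ and $f_*[B(M)]=\Sigma$.
\end{enumerate}
When they hold, $f$ can be chosen so that it extends to a resolution $Y\to|\Sigma|$, where $Y$ contains $B(M)$ as a dense open subset.
\end{theorem}
\begin{proof}
Proposition~\ref{prop.necessary} shows that (2) implies (1).

Assume (1). Apply Proposition~\ref{prop.completion} to the partial linear space of Proposition~\ref{prop.partial}; note that $n$ is primitive in $\ZZ^R$ because $\Lambda$ is saturated. The resulting linear space is a simple matroid $M$ of rank three on its set of points $E$. For a point $p$ of class $\rho$ and mass $m$ put $f(e_p)=mv_\rho$. The sum of all labels lies in $\ZZ n\subset\Lambda$, so $f(e_E)=0$ by (\ref{eq.null}). Hence $f$ is a well defined homomorphism $\ZZ^E/\ZZ e_E\to N$.

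The maximal cones of $B(M)$ are the cones $\cone(e_p,e_F)$ with $p$ a point on a line $F$. There are three cases.
\begin{itemize}
\item[(a)] The label $\mu(F)$ lies in $\Lambda$. Then $f(e_F)=0$ by (\ref{eq.null}), and the cone is mapped onto a ray of $\Sigma$.
\item[(b)] All points of $F$ have the same class $\rho$. Then $e_p$ and $e_F$ are mapped to positive multiples of $v_\rho$.
\item[(c)] The line $F=\{p,p'\}$ is an edge of $\Gamma$ between classes $\rho$ and $\sigma$. The two cones that contain $e_F$ have union $\cone(e_p,e_{p'})$. This is mapped onto $\cone(v_\rho,v_\sigma)$ by an isomorphism of lattices.
\end{itemize}
Only case (c) contributes to the push-forward, and it occurs for exactly $w_{\rho\sigma}$ lines over each cone of $\Sigma$. This proves (2).

To construct $Y$, consider a line $F$ as in (a). Its open star lies in the span $\RR^F$ of the $e_p$ with $p\in F$. Using one of the coordinates, identify $\RR^F$ with $(\RR^F/\RR e_F)\times\RR$. The open star becomes a set
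\[
\{(x,t)\in L_F\times\RR\ :\ t>h(x)\},
\]
where $L_F$ is the Bergman fan of the uniform matroid of rank two on $F$, and $h$ is continuous. Adjoining $L_F\times\{\infty\}$ gives an open subset of $L_F\times\TT$. The map $f$ extends to it because $f(e_F)=0$. The open stars of distinct lines are disjoint, so doing this for all lines in (a) produces a tropical manifold $Y$.

The closure in $Y$ of a cone in (a) is $[0,\infty)\times[0,\infty]$, on which $f$ is the proper map $(s,t)\mapsto sf(e_p)$. On the cones in (b) and (c) the map $f$ vanishes only at the origin, so it is proper there too. Hence $f:Y\to|\Sigma|$ is proper.
\end{proof}

\begin{remark}
Over the interior of a cone of weight $w$ in the fan structure of \S\,\ref{sec.graph}, the space $Y$ consists of $w$ sheets, each mapped isomorphically. If all weights are one, $Y\to|\Sigma|$ is therefore an isomorphism over a dense open set.
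\end{remark}

\begin{corollary}\label{cor.resolution}
An effective $2$-cycle has a resolution if and only if it is a sum of cycles of Hodge type. If $X$ is the support of a two-dimensional fan, then $\Rep_2(X)$ is generated by the cycles of Hodge type supported in $X$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem.local} and Proposition~\ref{prop.necessary}, the push-forward of a two-dimensional tropical manifold under a proper morphism to $X$ is a sum of cycles of Hodge type supported in $X$. Conversely, each cycle of Hodge type has a resolution by Theorem~\ref{thm.main}, and a sum is resolved by a disjoint union.
\end{proof}

\begin{corollary}\label{cor.surfaces}
Let $S$ be an irreducible closed surface in an algebraic torus over an algebraically closed field with the trivial valuation. Then the tropicalization $\Sigma$ of $S$ is the push-forward of the Bergman fan of a matroid of rank three, and it has a resolution.
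\end{corollary}
\begin{proof}
After a subdivision, $\Sigma$ is a subfan of a smooth projective fan. Let $\overline S$ be the closure of $S$ in the corresponding toric variety, and let $D_\rho$ be the toric divisors. The weights of $\Sigma$ are the intersection numbers of $\overline S$ with the orbit closures of codimension two, and $\overline S$ misses the orbits of the cones outside $\Sigma$ \cite[Chapter 6]{MS}. Together with the linear equivalences among the $D_\rho$, this gives $Q_{\rho\sigma}=\deg(D_\rho\cdot D_\sigma\cdot[\overline S])$ for all $\rho,\sigma\in R$. By the Hodge index theorem on a resolution of $\overline S$, the matrix $Q$ has at most one positive eigenvalue. So Theorem~\ref{thm.main} applies.
\end{proof}

\section{Obstruction Groups for the Steenrod Problem}\label{sec.steenrod}

\subsection{Subfans of a Product of Curves}

Let $\{v_p\}$ and $\{v'_s\}$ be finite sets of distinct primitive vectors in lattices $N$ and $N'$. Let $X\subset N_\RR\oplus N'_\RR$ be a union of some of the cones spanned by $(v_p,0)$ and $(0,v'_s)$. These cones are unimodular. If neither set contains two opposite vectors, then $X$ contains no line through the origin.

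An element of $Z_2(X)$ is an integer matrix $w=(w_{ps})$, supported on the chosen pairs, such that
\[
\sum_p w_{ps}v_p=0\ \text{ for all }s,\qquad \sum_s w_{ps}v'_s=0\ \text{ for all }p .
\]
All the numbers $d_\rho$ vanish, so the quadratic form of the cycle is $2\sum w_{ps}x_px'_s$. Its number of positive eigenvalues is the rank of $w$. Thus the cycles of Hodge type are the nonnegative matrices of rank one in $Z_2(X)$.

The first example plays the same role as the fan of Babaee and Huh \cite{BH}. We give it because it can be checked without computation.

\begin{proposition}\label{prop.free}
There is an effective $2$-cycle in $\RR^4$ whose support $X$ contains no line through the origin and satisfies $Z_2(X)\cong\ZZ$ and $\Rep_2(X)=0$.
\end{proposition}
\begin{proof}
We use Sylvester's description of the complete graph on six vertices. It has $15$ edges, $15$ perfect matchings, and $6$ factorizations into perfect matchings. Each matching belongs to exactly two factorizations, and this gives a bijection between matchings and pairs of factorizations.

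The $15$ vectors $\delta_i+\delta_j$ are pairwise linearly independent in $\ZZ^6/\ZZ\one$. A general homomorphism to $\ZZ^2$ therefore gives $u_1,\ldots,u_6\in\ZZ^2$ with sum zero such that the $u_i+u_j$ are pairwise linearly independent. Number the vertices, and also the factorizations, from $1$ to $6$. Attach the vector $u_i+u_j$ to the edge $p=\{i,j\}$, and also to the matching $s$ that lies in the factorizations $i$ and $j$. Write these vectors as $l_pv_p$ and $l'_sv'_s$, with $l_p,l'_s>0$ and $v_p,v'_s$ primitive. Let $X$ be the union of the $45$ cones with $p\in s$.

The three edges of a matching cover each vertex once. Likewise, each factorization contains exactly one of the three matchings through a given edge. Hence the weights $w_{ps}=l_pl'_s$ define an effective cycle with support $X$.

Each ray lies in three cones, and the three vectors in its balancing condition are pairwise linearly independent. So if a cycle has weight zero on one of these cones, it has weight zero on all three. The incidence graph of edges and matchings is connected. It follows that every nonzero cycle has full support, and that $Z_2(X)\cong\ZZ$. For a nonzero cycle, the submatrix of $w$ on the edges $12$, $13$ and the matchings $12|34|56$, $13|25|46$ is diagonal with nonzero diagonal entries. Hence no cycle is of Hodge type, and $\Rep_2(X)=0$ by Corollary~\ref{cor.resolution}.
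\end{proof}

\begin{remark}
No such example exists in $\RR^3$. An effective $2$-cycle there is the tropicalization of a hypersurface, so it has a resolution by Corollary~\ref{cor.surfaces} applied to the irreducible components.
\end{remark}

\begin{proposition}\label{prop.torsion}
For every $k\geq1$ there is an effective $2$-cycle in $\RR^6$ whose support $X$ contains no line through the origin and satisfies $Z_2(X)/\Rep_2(X)\cong\ZZ/k$.
\end{proposition}
\begin{proof}
In both factors $\ZZ^3$ take the five vectors
\[
(1,0,0),\quad(-1,k,0),\quad(0,-1,0),\quad(0,-1,1),\quad(0,0,-1).
\]
The space of relations among them has the basis $\alpha=(1,1,k,0,0)$, $\beta=(1,1,0,k,k)$. Let $X$ be the support of the cycle $\alpha\alpha^t+\beta\beta^t$. The rows and columns of any $w\in Z_2(X)$ are relations, and $w_{34}=w_{43}=0$. Therefore $w=a\,\alpha\alpha^t+b\,\beta\beta^t$ for some $a,b\in\QQ$. This matrix is integral exactly when $ka$ and $a+b$ are integers, and it has rank at most one exactly when $ab=0$. By Corollary~\ref{cor.resolution}, the subgroup $\Rep_2(X)$ is given by $a,b\in\ZZ$. The quotient is identified with $\ZZ/k$ by the residue of $ka$.
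\end{proof}

\subsection{Higher Dimensions}

\begin{lemma}\label{lem.product}
Let $X$ be the support of a two-dimensional fan that contains no line through the origin, and let $d\geq2$. Then $\Sigma\mapsto\Sigma\times\RR^{d-2}$ is an isomorphism $Z_2(X)\to Z_d(X\times\RR^{d-2})$ that maps $\Rep_2(X)$ onto $\Rep_d(X\times\RR^{d-2})$.
\end{lemma}
\begin{proof}
The weights of a $d$-cycle are constant on each set $\sigma\times\RR^{d-2}$ with $\sigma$ a two-dimensional cone of $X$, which gives the isomorphism. It takes representable cycles to representable cycles, because the product of a tropical manifold with $\RR^{d-2}$ is a tropical manifold.

Conversely, let $f=(h,g):Y\to X\times\RR^{d-2}$ be proper. Then $Y$ is a countable union of compact sets, so its finite points are covered by countably many charts onto open subsets of Bergman fans in which $f$ is affine. Translating $g$ does not change $f_*[Y]$. We may therefore assume that in these charts $g^{-1}(0)$ meets no cone of dimension less than $d-2$.

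Let $y$ be one of the points given by Lemma~\ref{lem.local}. In one of our charts it lies in the relative interior of a cone $\tau$ with $\dim\tau\geq d-2$, and $B_y$ is the union of the sets $\sigma+\Span\tau$ for $\sigma\supset\tau$. The linear space $h_y(\Span\tau)$ is contained in $X$, so it is zero. Since $f_y$ is injective on some maximal cone containing $\tau$, the map $g_y$ is injective on $\Span\tau$. Thus $\dim\tau=d-2$, and $g_y$ maps the lattice of $\tau$ onto a sublattice of some finite index $m$ in $\ZZ^{d-2}$.

Let $B=B_y/\Span\tau$ and let $\bar h:B\to X$ be the map induced by $h_y$. Lattice indices multiply in short exact sequences, so
\[
(f_y)_*[B_y]=m\,\bar h_*[B]\times\RR^{d-2}.
\]
The chain of flats of $\tau$ omits exactly two ranks. Hence $B$ is the Bergman fan of a matroid of rank three or a product of two Bergman fans of rank two. By Proposition~\ref{prop.necessary} and Corollary~\ref{cor.resolution}, $\bar h_*[B]\in\Rep_2(X)$.
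\end{proof}

\begin{theorem}\label{thm.groups}
Let $d\geq2$ and let $G$ be a finitely generated abelian group. There is an effective $d$-cycle whose support $X$ satisfies
\[
Z_d(X)/\Rep_d(X)\cong G .
\]
There is also an effective $d$-cycle in $\RR^{d+2}$ no nonzero multiple of which is representable on its support.
\end{theorem}
\begin{proof}
Write $G$ as a direct sum of cyclic groups. For each summand take the support $X_i$ given by Proposition~\ref{prop.free} or Proposition~\ref{prop.torsion}, and let $X'$ be the union of the $X_i$ in the direct sum of their ambient spaces. Then $X'$ contains no line through the origin, and $Z_2(X')=\bigoplus Z_2(X_i)$.

The intersection matrix of an effective cycle on $X'$ is block diagonal, with one block for each $X_i$ on which the cycle is nonzero. Each block has a positive eigenvalue by Lemma~\ref{lem.positive}. So a cycle of Hodge type is supported in a single $X_i$, and Corollary~\ref{cor.resolution} gives $\Rep_2(X')=\bigoplus\Rep_2(X_i)$. By Lemma~\ref{lem.product} we can take $X=X'\times\RR^{d-2}$. The last statement follows in the same way from Proposition~\ref{prop.free}.
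\end{proof}

\end{document}
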